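# A universal exponent in the asymptotic Erdős–Hajnal theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loebl, Reed, Scott, Thomason and Thomassé proved that almost every $n$-vertex graph with no induced copy of $H$ has a clique or stable set of size $n^{\varepsilon(H)}$. Reed, Scott and Seymour asked whether the exponent can be taken independent of $H$. We prove that it can. For all but finitely many $H$, almost every $H$-free graph $G$ satisfies $\alpha(G)\omega(G)\ge c_Hn$, and so has a clique or stable set of size $\Omega(\sqrt n)$. This is sharp: for infinitely many $H$, almost every $H$-free graph has both $\alpha(G)$ and $\omega(G)$ of order $\sqrt n$.

## 1. Introduction

A graph is *$H$-free* if it has no induced copy of $H$. We always assume $|H|\ge2$. A *homogeneous set* is a clique or a stable set, and $\hom(G)=\max\{\alpha(G),\omega(G)\}$. Let $\mathrm{Forb}_n(H)$ be the set of $H$-free graphs on $[n]$. "Almost every" means a proportion tending to $1$ as $n\to\infty$.

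Erdős and Hajnal [4] conjectured that every $H$-free graph satisfies $\hom(G)\ge n^{\varepsilon(H)}$ for some $\varepsilon(H)>0$. The conjecture is open; see [7] for recent progress. The following is known about typical $H$-free graphs.

- Loebl, Reed, Scott, Thomason and Thomassé [6] proved that almost every $H$-free graph satisfies $\hom(G)\ge n^{\varepsilon(H)}$. They asked for which $H$ a linear bound holds.
- Böttcher, Taraz and Würfl [3] proved a linear bound for $H=C_5$, at every fixed edge density. Kang, McDiarmid, Reed and Scott [5] proved a linear bound for almost every $H$.
- The linear bound fails for the path $P_3$, where the answer is $\Theta(n/\log n)$, and for $P_4$ [2]. Norin and Yuditsky [9] constructed infinitely many $H$ for which typically $\hom(G)=O(n/\log n)$.

Reed, Scott and Seymour [10] posed the problem of whether a single positive exponent works for every $H$. We solve this problem, and determine the optimal exponent for all sufficiently large $H$.

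Let $r(H)$ be the largest integer $r$ such that, for some $s+t=r$, the graph $H$ cannot be partitioned into $s$ stable sets and $t$ cliques. Parts may be empty.

**Theorem 1.** *Let $H$ be a graph. Unless $\alpha(H)=\omega(H)=r(H)+1<1000$, there is $c>0$ such that almost every $H$-free graph $G$ on $n$ vertices satisfies*
$$\alpha(G)\,\omega(G)\ge cn .$$
*In particular, this holds whenever $\alpha(H)\ne\omega(H)$, and whenever $|H|\ge10^6$.*

So typical $H$-free graphs satisfy, up to a constant, the inequality $\alpha\omega\ge n$ enjoyed by perfect graphs. Applying [6] to the finitely many graphs not covered by Theorem 1 gives the answer to the problem in [10].

**Corollary 2.** *There is an absolute constant $\varepsilon>0$ such that, for every $H$, almost every $H$-free graph satisfies $\hom(G)\ge n^{\varepsilon}$.*

Our second theorem lowers the $O(n/\log n)$ of [9] to the optimal order.

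**Theorem 3.** *There are infinitely many graphs $H$ such that almost every $H$-free graph satisfies $\alpha(G)=\Theta(\sqrt n)$ and $\omega(G)=\Theta(\sqrt n)$.*

I do not know whether any of the finitely many graphs excluded in Theorem 1 is a real exception.

**Method.** If $\alpha(G)\omega(G)$ is much smaller than $n$, then each part of the typical partition of $G$ is full of star forests or their complements. Absorbing one colour class of $H$ into the others, an idea that goes back to [5], then usually produces a copy of $H$. When it does not, the parts must essentially avoid certain configurations, which we call crosses. Closely related configurations appear in [10], where the problem is reduced to an unproved worst-case statement about them. We bypass that statement by showing that there are too few such graphs.

For Theorem 3, we show that a wide range of classes $\mathcal T$ can be prescribed as the parts of a typical $H$-free graph. We then design a class whose typical members resemble line graphs of Steiner triple systems.

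## 2. Preliminaries

A *copy* is always an induced embedding. The *trace* of a vertex $x$ on a set $Y$ is $N(x)\cap Y$. Stable sets have *type* $0$ and cliques have *type* $1$. We write $\log$ for $\log_2$.

Put $h=|H|$, $r=r(H)$ and $\rho=1-1/r$. By the definition of $r$:

**(P)** $H$ can be partitioned into $r+1$ homogeneous sets of any prescribed types.

In particular $\alpha(H),\omega(H)\le r+1$ and $h\le(r+1)^2$. This justifies the last sentence of Theorem 1.

If $r\le1$, then (P) forces $H$ to be an induced subgraph of $P_4$. All $H$-free graphs are then perfect and satisfy $\alpha\omega\ge n$. So we assume $r\ge2$.

We use Ramsey's theorem, the Sauer–Shelah lemma, the Kővári–Sós–Turán theorem, Chernoff's bound, and the following results. One more is stated in Section 4.

**Theorem A** (Alon, Balogh, Bollobás and Morris [1, Theorems 1 and 2]). *We have $|\mathrm{Forb}_n(H)|=2^{\rho n^2/2+o(n^2)}$. Moreover, there is a class $\mathcal U$, with $2^{o(n^2)}$ members on $[n]$, such that almost every $H$-free graph has a vertex partition $(A,S_1,\dots,S_r)$ with $|A|=o(n)$ and $G[S_j]\in\mathcal U$ for all $j$.*

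**Theorem B** (Rödl [11]). *For every graph $F$ and every $\varepsilon>0$ there is $\delta>0$ such that every nonempty $F$-free graph $J$ has an induced subgraph $J_0$ with $|J_0|\ge\delta|J|$, where $J_0$ or its complement has maximum degree less than $\varepsilon|J_0|$.*

## 3. Proof of Theorem 1

### 3.1. Star forests and crosses

Let $F_k$ be the disjoint union of $k$ copies of $K_{1,k}$. It contains a copy of every star forest with at most $k$ vertices.

**Lemma 3.1.** *For each $k\ge2$ there is $c_k>0$ such that every graph $G$ with no copy of $F_k$ or $\overline{F_k}$ satisfies $\alpha(G)\omega(G)\ge c_k|G|$.*

*Proof.* We first show that, for some $\delta=\delta(k)\in(0,1]$, every nonempty induced subgraph $J$ of $G$ has an induced subgraph $J'$ with $|J'|\ge\delta|J|$ such that one of $J',\overline{J'}$ is $K_{1,k}$-free and has maximum degree at most $|J'|/k$.

Apply Theorem B with $\varepsilon=1/(2k(k+1))$. By symmetry, assume that $J_0$ itself has small maximum degree. Take a maximal family of disjoint copies of $K_{1,k}$ in $J_0$ with no edges between them. It has fewer than $k$ members. Deleting all neighbours of their vertices removes at most $|J_0|/2$ vertices and leaves a suitable $J'$.

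Apply this to $G$. By symmetry we may assume that $G$ has a $K_{1,k}$-free induced subgraph $G'$ with $|G'|\ge\delta|G|$. Let $\Delta$ be its maximum degree. If $\Delta=0$ we are done. Otherwise apply the claim to a largest neighbourhood in $G'$. We obtain $J'$ with $|J'|\ge\delta\Delta$ and $\alpha(J')<k$.

If $J'$ has maximum degree at most $|J'|/k$, then $|J'|\le(k-1)(|J'|/k+1)$, so $|J'|\le k^2$. Otherwise $\overline{J'}$ is both $K_{1,k}$-free and $K_k$-free, so its maximum degree is less than $4^k$. In both cases $|J'|\le4^k\omega(G)$. Hence
$$\alpha(G)\ge\frac{\delta|G|}{\Delta+1}\ge\frac{\delta^2|G|}{2\cdot4^k\,\omega(G)}.\qquad\square$$

A *$k$-cross* consists of a homogeneous set $X$ of size $4k$ and two further vertices $u,v$, such that each of the four traces on $\{u,v\}$ is attained by $k$ vertices of $X$.

**Lemma 3.2.** *There are $2^{O_k(n^{3/2}\log n)}$ graphs on $[n]$ with no $k$-cross.*

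*Proof.* Let $f(n)$ be the logarithm of their number. Split $[n]$ into halves $U,U'$ and fix the graph on each half. Let $\mathcal E$ be the family of edge sets between $U$ and $U'$ that give a graph with no $k$-cross.

Suppose that $\mathcal E$ shatters a set $F\subseteq U\times U'$. No two vertices of $U$ have $4^{4k}$ common $F$-neighbours. Otherwise these neighbours would include a homogeneous set of size $4k$, and shattering would produce a cross. So $|F|=O_k(n^{3/2})$ by the Kővári–Sós–Turán theorem.

The Sauer–Shelah lemma now gives $\log|\mathcal E|=O_k(n^{3/2}\log n)$. Thus
$$f(n)\le f(\lfloor n/2\rfloor)+f(\lceil n/2\rceil)+O_k(n^{3/2}\log n),$$
which proves the lemma. $\square$

### 3.2. Partitions of $H$

Let $\mathcal S_0$ be the class of star forests and $\mathcal S_1$ the class of their complements. A homogeneous set of type $\sigma$, together with any one further vertex, induces a member of $\mathcal S_\sigma$.

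For $\tau\in\{0,1\}^r$, a *$\tau$-partition* of $H$ is a partition $(U_1,\dots,U_r)$ of $V(H)$ with $H[U_j]\in\mathcal S_{\tau_j}$ for all $j$.

**Lemma 3.3.** *Let $\tau\in\{0,1\}^r$.*

**(a)** *For every $i\in[r]$ and every $h$-cross, $H$ has a partition $(U_1,\dots,U_r)$ such that the cross contains a copy of $H[U_i]$, and $H[U_j]\in\mathcal S_{\tau_j}$ for all $j\ne i$.*

**(b)** *If $H$ has no $\tau$-partition, then $\alpha(H)=\omega(H)=r+1$.*

**(c)** *If $H$ has no $\tau$-partition and $r+1\ge1000$, then $\log|\mathrm{Forb}_n(H)|\ge\rho n^2/2+\Omega(n^{62/41})$.*

*Proof.* (a) Let the cross be $(u,v,X)$. By (P), partition $H$ into homogeneous sets $X_1,\dots,X_r,Y$. Choose $X_i$ of the type of $X$, $Y$ of the type of $\{u,v\}$, and $X_j$ of type $\tau_j$ for $j\ne i$. Since $|Y|\le r+1$, we can move all but at most two vertices of $Y$ into distinct sets $X_j$ with $j\neq i$. The remaining vertices of $Y$, together with $X_i$, embed in the cross.

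(b) Partition $H$ into homogeneous sets $X_1,\dots,X_r,Y$, with $X_j$ of type $\tau_j$ and $Y$ of either type. If $|Y|\le r$, moving its vertices into distinct sets $X_j$ gives a $\tau$-partition. So $|Y|=r+1$ for both types.

(c) Put $q=r+1$. Taking complements if necessary, assume $\tau_1=0$. Fix an equipartition of $[n]$ into $r$ parts. On the first part, fix a bipartite graph $B$ with $\Omega(n^{62/41})$ edges in which any $v\le h$ vertices span at most $41v/20$ edges. By the first moment method, a random bipartite graph with edge probability $n^{-20/41}$ has these properties with high probability.

Consider all graphs in which the first part induces a subgraph of $B$, and the $j$th part is homogeneous of type $\tau_j$ for $j\ge2$. There are $2^{\rho n^2/2+e(B)-O(1)}$ of them. We show that all are $H$-free.

Suppose not. Then $H$ splits into homogeneous sets of types $\tau_2,\dots,\tau_r$ and a bipartite graph $R$ with $e(R)\le41|R|/20$. Both sides of $R$ have size at most $\alpha(H)\le q$, so $e(R)\le4.1q$. Add isolated vertices to obtain a bipartite graph $R^+$ with sides $P,Q$ of size exactly $q$.

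The graph $R^+$ has no induced star forest on $q+2$ vertices. Such a forest would miss at most $q-2=r-1$ vertices of $R$, and moving them into the other parts would give a $\tau$-partition.

Now keep each vertex of $P$ independently with probability $p$, and keep the vertices of $Q$ that have at most one kept neighbour. The result is a star forest. Taking expectations gives
$$pq\le1+\sum_{y\in Q}\min\{1,\;p^2d(y)^2/2\}.$$
Divide by $p^2$ and integrate over $[1/q,1]$. Since $\int_0^\infty\min\{p^{-2},d^2/2\}\,dp=\sqrt2\,d$, we obtain
$$q\ln q\le q+\sqrt2\cdot4.1\,q<6.8\,q .$$
So $q<1000$, a contradiction. $\square$

### 3.3. The typical partition

Call an $n$-vertex graph $G$ *$\delta$-typical* if it has disjoint vertex sets $S_1,\dots,S_r$ with the following two properties.

**(T1)** $\big||S_j|-n/r\big|\le\delta n$ for all $j$.

**(T2)** Let $U_1,\dots,U_r\subseteq V(H)$ be disjoint. Suppose that for each nonempty $U_j$ we are given at least $\delta n$ disjoint copies of $H[U_j]$ in $G[S_j]$. Then we can choose one copy for each such $j$ so that together they form a copy of $H[U_1\cup\dots\cup U_r]$.

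**Lemma 3.4.** *For every $\delta>0$, almost every $H$-free graph is $\delta$-typical.*

*Proof.* Take the partition from Theorem A. There are $2^{o(n^2)}$ choices for the partition, the graphs $G[S_j]$, and the edges meeting $A$. It suffices to show that only $2^{\rho n^2/2-\Omega(n^2)}$ choices of the remaining edges violate (T1) or (T2).

If (T1) fails, then $\sum_{i<j}|S_i||S_j|\le\rho n^2/2-\Omega(n^2)$, as required.

For (T2), fix the sets $U_j$ and the families of copies, in $n^{O(n)}$ ways, and choose the remaining edges uniformly at random. Take a prime $p\in[\delta n/2,\delta n]$ and index $p$ members of each family by $\mathbb F_p$. For $x,y\in\mathbb F_p$, select member $x+jy$ of the $j$th family. Two selections agree in at most one family, so they succeed independently, each with probability at least $2^{-h^2}$. All $p^2$ of them fail with probability $2^{-\Omega(n^2)}$. $\square$

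The next lemma adapts the sparsening argument of [1].

**Lemma 3.5.** *For every $\varepsilon>0$ there is $M$ such that the following holds for all small $\delta$ and large $n$. Every $\delta$-typical $H$-free graph has a set $D$ of at most $M$ vertices such that, for each vertex $v$, there are $y(v)\in D$ and $j(v)\in[r]$ with*
$$\big|(N(v)\triangle N(y(v)))\cap S_{j(v)}\big|\le\varepsilon n .$$

*Proof.* Call a set *separated on $S$* if the traces of its vertices on $S$ pairwise differ in more than $\varepsilon n$ places.

**Claim.** For every $\ell$ there is $m$ such that the following holds. If $Y$ has size $m$ and is separated on $S$, then there are an $\ell$-set $Y'\subseteq Y$ and $\Omega(n)$ disjoint homogeneous subsets of $S\setminus Y$, all of one type, each containing $h$ vertices of every trace on $Y'$.

To prove the claim, let $S'\subseteq S\setminus Y$ omit at most $\varepsilon n/2$ vertices of $S$. With positive probability, a random sample of $\lceil(4/\varepsilon)\ln m\rceil$ vertices of $S'$ distinguishes all members of $Y$. For large $m$, the Sauer–Shelah lemma and Ramsey's theorem then give a homogeneous set $X$ of size $h2^\ell$ in the sample that is shattered by the neighbourhoods of the vertices of $Y$. Choose $\ell$ vertices of $Y$ whose neighbourhoods cut $X$ into $2^\ell$ equal cells. Delete $X$ and repeat $\Omega(n)$ times. The pigeonhole principle gives the claim.

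Now let $D$ be a maximal set that is separated on every $S_j$. By maximality it suffices to bound $|D|$.

If $|D|$ exceeds a large enough constant, apply the claim successively to $S_1,\dots,S_r$, passing to a subset each time, and then apply Ramsey's theorem. We obtain a homogeneous $h$-set $Y^*$. For each $j$ we also obtain $\Omega(n)$ disjoint homogeneous subsets of $S_j\setminus Y^*$, all of one type, each with at least $h$ vertices of every trace on $Y^*$.

By (P), partition $H$ into homogeneous sets $U_0,U_1,\dots,U_r$ of the corresponding types, and embed $U_0$ in $Y^*$. Each set in the $j$th family contains a copy of $H[U_j]$ with the correct adjacency to the image of $U_0$. For small $\delta$, (T2) gives a copy of $H$, a contradiction. $\square$

### 3.4. Completing the proof

Set
$$a=\frac1{12rh(h+1)},\qquad b=4h+2,\qquad\beta=-a\log(1-2^{-h^2}),\qquad\gamma=\min\Big\{\frac ab,\frac\beta{4b^2}\Big\}.$$
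Choose $\varepsilon\in(0,1/2)$ with binary entropy at most $\beta/(4b)$. Then choose $\delta\le\min\{a,\beta/(4b)\}$ small enough for Lemma 3.5.

Call $G\in\mathrm{Forb}_n(H)$ *bad* if it is $\delta$-typical and $\alpha(G)\omega(G)<c_hn/(4r)$. By Lemma 3.4, it suffices to show that there are $o(|\mathrm{Forb}_n(H)|)$ bad graphs.

Let $G$ be bad. By Lemma 3.1, every set of at least $n/(4r)$ vertices contains a copy of $F_h$ or $\overline{F_h}$. Since $|S_j|\ge3n/(4r)$, each $S_j$ contains at least $3an$ disjoint copies of one of these two graphs. Put $\tau_j=0$ if it is $F_h$, and $\tau_j=1$ otherwise.

By (T2), $H$ has no $\tau$-partition. So if a bad graph exists, Lemma 3.3(b) gives $\alpha(H)=\omega(H)=r+1$, and the hypothesis of Theorem 1 gives $r+1\ge1000$. Since $62/41>3/2$, by Lemma 3.3(c) it remains to prove
$$\#\{\text{bad graphs}\}\le2^{\rho n^2/2+O(n^{3/2}\log n)}.\tag{1}$$

Apply Lemma 3.5 to $G$, and let $V_i=\{v:j(v)=i\}$. Greedily choose disjoint $h$-crosses $Y_1,\dots,Y_t$, each inside a single $V_i$. Stop when there are no more, or when $t=\lfloor\gamma n\rfloor$. Let $Z$ be their union and put $z=|Z|=bt\le an$. We specify $G$ in three stages.

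*Stage 1.* Record $\tau$, the sets $S_j$, the set $D$ with the neighbourhoods of its members, the maps $y(\cdot)$ and $j(\cdot)$, and the crosses. There are $2^{O(n\log n)}$ choices.

*Stage 2.* Record $G[Z]$, in at most $2^{z^2/2}$ ways, and then $G-Z$. If $t<\lfloor\gamma n\rfloor$, no $G[V_i\setminus Z]$ contains an $h$-cross. By Lemma 3.2, there are then at most
$$2^{\rho(n-z)^2/2+O(n^{3/2}\log n)}$$
choices for $G-Z$. If $t=\lfloor\gamma n\rfloor$, Theorem A gives the same bound with error term $o(n^2)$.

*Stage 3.* For each chosen cross $Y\subseteq V_i$, record its edges to $G-Z$. By Lemma 3.5 and the choice of $\varepsilon$, the edges from $Y$ to $S_i\setminus Z$ have at most $2^{\beta n/4}$ choices. At most $b(\rho+\delta)n$ pairs remain.

Take the partition of $H$ given by Lemma 3.3(a) for $i$ and $Y$. In each $S_j$, at least $2an$ of our copies of $F_h$ or $\overline{F_h}$ avoid $Z$. Repeated use of (T2) therefore gives at least $an$ disjoint copies of $H-U_i$ in $G-Z-S_i$. We can choose such copies as a function of the data from Stages 1 and 2.

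Since $G$ is $H$-free, each of these copies forbids one pattern on at most $h^2$ of the remaining pairs, and different copies involve disjoint sets of pairs. So the edges from $Y$ to $G-Z$ have at most
$$2^{\beta n/4}\cdot2^{b(\rho+\delta)n}(1-2^{-h^2})^{an}\le2^{b\rho n-\beta n/2}$$
choices.

Apart from the error terms, the logarithm of the total number of choices is at most
$$\frac{\rho(n-z)^2}2+\frac{z^2}2+\rho zn-\frac{\beta tn}2\;\le\;\frac{\rho n^2}2+b^2t^2-\frac{\beta tn}2\;\le\;\frac{\rho n^2}2-\frac{\beta tn}4 .$$
When $t=\lfloor\gamma n\rfloor$, the last term absorbs the error $o(n^2)$. This proves (1), and with it Theorem 1. $\square$

## 4. Prescribing the typical structure

A *substar* is a star together with any number of isolated vertices. Call a class $\mathcal T$ *admissible* if:

- it is defined by forbidding induced subgraphs $J_1,\dots,J_d$, all with the same number $k\ge4$ of vertices, which include a substar and the complement of a substar;
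- it contains all edgeless graphs, and adding an isolated vertex to a sufficiently large member gives a member.

Write $\mathcal T_n$ for its members on $[n]$. They contain no $k$-cross, so $|\mathcal T_n|=2^{o(n^2)}$ by Lemma 3.2. A *$(\mathcal T,r)$-partition* of a graph is a partition into $r$ sets, each inducing a member of $\mathcal T$.

The following combines Theorem 2.6, Lemma 2.9, Corollary 2.11 and Lemma 2.12 of [8].

**Theorem C** (Norin and Yuditsky). *Let $\mathcal T$ be admissible and let $r=r(H)\ge2$. Suppose that*

**(i)** *$H$ has no $(\mathcal T,r)$-partition, and*

**(ii)** *for every $i\in[d]$ and all $s+t=r-1$, $H$ can be partitioned into a copy of $J_i$, $s$ stable sets and $t$ cliques.*

*Then, for some $\varepsilon>0$, almost every $H$-free graph has a $(\mathcal T,r)$-partition that is balanced, in the sense that all parts have size $n/r\pm n^{1-\varepsilon}$.*

*Moreover, fix a balanced partition of $[n]$ and members of $\mathcal T$ on its parts. For almost every choice of the edges between the parts, the resulting graph has no other $(\mathcal T,r)$-partition, up to the order of the parts.*

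Norin and Yuditsky [9] built such graphs $H$ for $\mathcal T$ the class of $P_3$-free graphs, by planting the required partitions at random. We use affine planes to treat every admissible class.

**Proposition 4.1.** *Let $\mathcal T$ be admissible. For every large prime $p$, there is a graph $H$ with $p^3$ vertices and $r(H)=p^2+1$ that satisfies (i) and (ii).*

*Proof.* Put $r=p^2+1$.

**Construction.** Let $V(H)$ consist of $p$ disjoint copies $\Pi_0,\dots,\Pi_{p-1}$ of $\mathbb F_p^2$. For $a\in[2d]$, let $Z_a=\{a\}\times[k]\subseteq\Pi_0$. Place $J_i$ on both $Z_{2i-1}$ and $Z_{2i}$. Define *blocks* as follows.

- In $\Pi_0$, for each $a\in[2d]$, the blocks of slope $a$ are the sets $\ell\setminus Z_a$, where $\ell$ is a line of slope $a$. They are stable for odd $a$ and cliques for even $a$.
- In $\Pi_j$ with $j\ge1$, the blocks are the lines of slopes $1$, $2$ and $3$. Those of slope $1$ are stable and those of slope $2$ are cliques. Of those of slope $3$, exactly $j$ are cliques and the rest are stable.

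No pair of vertices has been prescribed twice. Make every other pair an edge independently with probability $1/2$.

Each block has $p-1$ or $p$ vertices. Two blocks share at most one vertex, and each vertex lies in at most $\Lambda=2d+3$ blocks.

**Property (ii).** Write $t=mp+j$ with $0\le j<p$. If $j\ge1$, partition $\Pi_j$ using slope $3$. Among the planes not yet partitioned, split $m$ into cliques and the rest into stable sets. In $\Pi_0$, use slope $2i$ or $2i-1$, which leaves a copy of $J_i$.

**Sets inducing members of $\mathcal T$.** We show that the following holds with high probability.

$(*)$ If $|X|\ge0.3p$ and $H[X]\in\mathcal T$, then either $X$ lies in a block, or $|X|\le0.6p$ and all but one vertex of $X$ lie in a block.

Since $\mathcal T$ is hereditary, it suffices to consider $|X|\le p+1$.

Suppose first that no block contains $0.9|X|$ vertices of $X$. Only $O(1)$ blocks meet $X$ in at least $|X|/(100\Lambda)$ vertices. Their intersections with $X$ have total size at most $|X|+O(1)$, so they cover at most $0.45|X|^2+O(p)$ pairs of $X$. The other blocks cover at most $0.005|X|^2$ pairs. Hence $X$ spans $\Omega(p^2)$ random pairs, and
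$$\Pr(H[X]\in\mathcal T)\le|\mathcal T_{|X|}|\,2^{-\Omega(p^2)}=2^{-\Omega(p^2)}.$$
There are $2^{O(p\log p)}$ sets $X$. So we may assume that every relevant $X$ meets some block $L$ in at least $0.27p$ vertices.

A vertex outside a block has only $O(1)$ prescribed pairs to that block. By Chernoff's bound, we may therefore assume two things for every block $L$:

- each trace on one vertex outside $L$ is attained by at most $0.51p$ vertices of $L$;
- each trace on two vertices outside $L$ is attained by at most $0.26p$ vertices of $L$.

Every $u\in X\setminus L$ has fewer than $k$ neighbours or fewer than $k$ non-neighbours in $X\cap L$. Otherwise $H[X]$ would contain the forbidden substar or the forbidden complement of a substar. Two such vertices would give $|X\cap L|\le0.26p+2k$, which is false. One such vertex gives $|X|\le0.51p+k+1$. This proves $(*)$.

**Property (i).** Suppose that $X_1,\dots,X_r$ is a $(\mathcal T,r)$-partition of $H$. By $(*)$ the numbers $p-|X_i|$ are nonnegative, and their sum is $p$. There are two cases.

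1. Some part, say $X_r$, has fewer than $0.3p$ vertices. Then every other part has more than $0.7p$ vertices and so lies in a block. Thus at most $p^2$ blocks cover $V(H)\setminus X_r$.
2. All parts have at least $0.3p$ vertices. Then at most two parts fail to lie in a block. Thus at most $p^2+1$ blocks cover all but at most two vertices.

In both cases fewer than $0.3p$ vertices are uncovered, so each plane contains at least $p$ of these blocks. Hence $\Pi_0$ contains exactly $p$ of them in Case 1, and at most $p+1$ in Case 2.

Let $a$ be the most frequent slope among those in $\Pi_0$, occurring $j\ge2$ times. Each of the other blocks covers at most $p-j$ of the $p(p-j)$ points off the corresponding $j$ lines. So at least $(p-j)(j-1)$ points are uncovered. If $j<p$, this is at least $p-2$, which is too many. Hence $j=p$.

In Case 1 it follows that $Z_a\subseteq X_r$, contradicting $H[X_r]\in\mathcal T$. In Case 2, at least $k-1\ge3$ points of $Z_a$ are uncovered, again a contradiction. This proves (i).

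Finally, (i) shows that $H$ is not $r$-colourable, so $r(H)\ge r$. A substar is a union of two stable sets, and its complement is a union of two cliques. So (ii) gives $r(H)\le r$. $\square$

## 5. A class whose typical members have $\hom(G)=O(\sqrt n)$

**Proposition 5.1.** *There is an admissible class $\mathcal T$ such that almost every $G\in\mathcal T_n$ satisfies $\hom(G)=O(\sqrt n)$.*

*Proof of Theorem 3, assuming Proposition 5.1.* Take $H$ from Proposition 4.1, with $p>100$. Let $N$ be the number of pairs $(G,\mathcal X)$ in which $G$ is a graph on $[n]$ and $\mathcal X$ is an ordered balanced $(\mathcal T,r)$-partition of $G$. Each such $G$ is $H$-free by (i). So the second part of Theorem C gives $N\le(1+o(1))\,r!\,|\mathrm{Forb}_n(H)|$.

For fixed $\mathcal X$, the graphs on the parts are independent uniform members of $\mathcal T$. Hence all but $o(N)$ pairs satisfy
$$\hom(G)\le\sum_{X\in\mathcal X}\hom(G[X])=O(\sqrt n).$$
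By the first part of Theorem C, almost every $H$-free graph has $\alpha(G),\omega(G)=O(\sqrt n)$. Theorem 1 supplies the matching lower bounds. $\square$

It remains to prove Proposition 5.1. In our graphs each vertex lies in at most three near-cliques, any two of which share at most one vertex. The missing edges inside the near-cliques carry entropy that favours large near-cliques. The intersection condition stops their growth at order $\sqrt n$.

In this section $c$ and $C$ are positive absolute constants that may change from line to line.

### 5.1. The class

A *hole graph* is a triangle-free graph with maximum degree at most $30$. Let $g(s)$ be the number of hole graphs on $[s]$, with $g(0)=1$.

**Lemma 5.2.** *For all $s\ge1$, we have $cs^{15}\le g(s)/g(s-1)\le Cs^{15}$. In particular $g(s)\ge(cs^{15})^s$.*

*Proof.* Given a hole graph on $[s]$, delete $s$ and divide its neighbours into at most $15$ groups of size one or two. Join each pair in turn, unless this would create a triangle. The result is a hole graph in which each pair is at distance at most two. The groups, and hence the original graph, can be recovered from it in $O(s^{15})$ ways.

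Conversely, let $s$ be large and take a hole graph on $[s-1]$. Choose $15$ vertices at pairwise distance at least four, in $\Omega(s^{15})$ ways. For each chosen vertex $x$, join $s$ to $x$. If $x$ was not isolated, also delete one old edge $xy$ and join $s$ to $y$. The result is a hole graph, and each result arises $O(1)$ times. For bounded $s$, use $g(s)\ge g(s-1)$. $\square$

A *line system* is a family of vertex sets, called *lines*, such that two lines share at most one vertex and each vertex lies on at most three lines. It *represents* a graph $G$ if every edge of $G$ lies within a line, and $\overline{G[\ell]}$ is a hole graph for every line $\ell$. Induced subgraphs of representable graphs are representable.

Let $k=3000$, and let $\mathcal T$ be the class of graphs all of whose $k$-vertex induced subgraphs are representable.

Call a vertex set *dense* if it has at least $100$ vertices and each of them has at most $30$ non-neighbours in the set. In any representation,
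$$\text{every dense set lies within a line.}\tag{2}$$
Indeed, two vertices $u,v$ of a dense set $X$ have at least $38$ common neighbours in $X$. Two vertices on no common line have at most $9$ common neighbours, so $u$ and $v$ lie on a line $\ell$. At most $4$ of their common neighbours lie off $\ell$, so $|X\cap\ell|\ge36$. A vertex of $X\setminus\ell$ would then have at least $6$ neighbours on $\ell$. But a vertex off a line has at most $3$ neighbours on it.

The class $\mathcal T$ is admissible. Representable graphs are $K_{1,7}$-free, so $K_{1,k-1}$ is forbidden. A $(k-1)$-clique together with a vertex having exactly four neighbours in it is the complement of a substar. It is forbidden too: by (2) the clique lies within a line, the extra vertex must lie on that line, and it has too many non-neighbours there. The remaining conditions are clear.

For $G\in\mathcal T_n$ with $n\ge k$, let $\mathcal L(G)$ be the family of maximal dense sets. The *stray graph* consists of the edges of $G$ that lie in no dense set.

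**Lemma 5.3.** *The family $\mathcal L(G)$ is a line system, and each of its lines induces the complement of a hole graph. The stray graph is $K_{1,7}$-free and has maximum degree at most $300$. Vertices on three lines meet no stray edge.*

*Proof.* Every subset of a dense set with at least $100$ vertices is dense. Applying (2) to $100$-subsets shows that each dense set induces the complement of a hole graph.

Suppose that dense sets $X,Y$ share two vertices $u,v$. Any $32$ vertices of $X\cup Y$ are covered by two $100$-sets $X'\subseteq X$ and $Y'\subseteq Y$ that both contain $u$ and $v$. By (2), $X'$ and $Y'$ lie within the same line in a representation of $G[X'\cup Y']$. Hence $X\cup Y$ is dense.

It follows that distinct members of $\mathcal L(G)$ share at most one vertex. It also follows that dense subsets of distinct members lie within distinct lines of any representation containing them.

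Now fix a vertex $v$. Take up to four members of $\mathcal L(G)$ through $v$, a $100$-subset containing $v$ from each, and up to $301$ stray neighbours of $v$. Represent the graph that all these vertices induce. A line containing a stray edge is not dense, so it has fewer than $100$ vertices. Since $v$ lies on at most three lines of the representation, every assertion follows except $K_{1,7}$-freeness.

Finally, suppose that $v$ has seven stray neighbours with no stray edge between them. For each adjacent pair among the seven, take a dense $100$-set containing the pair. Represent the graph induced by $v$, the seven neighbours and these sets. Three of the seven lie on one line through $v$, and two of those three are adjacent. By (2), this line contains the corresponding dense set, so it is dense. But it contains stray edges at $v$, a contradiction. $\square$

Let $\mathfrak S_n$ be the set of line systems on $[n]$ in which every line has at least $100$ vertices. Put
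$$\mathrm{wt}(\mathcal L)=\prod_{\ell\in\mathcal L}g(|\ell|),\qquad Q_n=\sum_{\mathcal L\in\mathfrak S_n}\mathrm{wt}(\mathcal L),\qquad Q_0=1.$$
A system $\mathcal L\in\mathfrak S_n$ represents exactly $\mathrm{wt}(\mathcal L)$ graphs, and by (2) each of them has $\mathcal L(G)=\mathcal L$. Thus
$$|\mathcal T_n|\ge Q_n.\tag{3}$$

Call a vertex *deficient* if it lies on at most two lines, and let $t=t(\mathcal L)$ be the number of deficient vertices. Build the stray graph on these vertices one vertex at a time. By Lemma 5.3, the earlier neighbours of each vertex are dominated by at most six of them, and degrees are bounded. So there are at most $C_0n^6$ choices per vertex, for an absolute constant $C_0\ge1$. Hence
$$\#\{G\in\mathcal T_n:\mathcal L(G)=\mathcal L\}\le\mathrm{wt}^*(\mathcal L):=\mathrm{wt}(\mathcal L)\,(C_0n^6)^{t}.\tag{4}$$

### 5.2. Removing atypical vertices

Let $K\ge1$. Call a line *long* if its size is at least $K\sqrt n$, and *short* if its size is at most $\sqrt n/K^3$. Let $W_K(\mathcal L)$ be the set of vertices that are deficient or lie on a long or short line.

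**Lemma 5.4.** *There is an absolute constant $C$ such that, for all $K\ge1$, $n\ge n_0(K)$ and $1\le w\le n$,*
$$\sum_{\mathcal L\in\mathfrak S_n:\ |W_K(\mathcal L)|=w}\mathrm{wt}^*(\mathcal L)\le(Cn^{24}/K)^w\,Q_{n-w}.$$

*Proof.* Write $W=W_K(\mathcal L)$ and $\pi(v)=\prod_{\ell\ni v}|\ell|$. We first show that
$$\prod_{v\in W}\pi(v)\le e^{9w}\,(n^{3/2}/K)^{w-t}\,(K^2n)^t.\tag{5}$$

Suppose that $v\in W$ lies on no long line. If $v$ is deficient, then $\pi(v)\le K^2n$. Otherwise $v$ lies on a short line, and $\pi(v)\le n^{3/2}/K$.

Assign every other vertex of $W$ to one long line through it, and fix a long line $A$. The other lines through the vertices assigned to $A$ are all distinct, and their sizes sum to at most $3n$. Since $x\le e^x$, the product of $|\ell||A|/n$ over these lines $\ell$ is at most $e^{3|A|}$.

Up to this factor, a vertex assigned to $A$ and lying on $i$ lines contributes $|A|(n/|A|)^{i-1}$. This is at most $n^{3/2}/K$ if $i=3$, and at most $n$ if $i\le2$. The long lines lie within $W$, so their total size is at most $3w$. This proves (5).

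Now fix $W$ and its set of deficient vertices, in at most $(2en/w)^w$ ways. Let $\mathcal L_0$ be the family of nonempty sets $\ell\setminus W$, counted with multiplicity. Its members of size at least $100$ form a line system of the kind counted by $Q_{n-w}$.

Each smaller member comes from a line that is not short, and which therefore has at least $\sqrt n/K^3-100$ vertices in $W$. So there are $O_K(w/\sqrt n)$ such members. Each has at most $n^{100}$ choices and weight at most $g(100)$. For large $n$, the total weight of the possible families $\mathcal L_0$ is therefore at most $2^wQ_{n-w}$.

We rebuild $\mathcal L$ from $\mathcal L_0$ by inserting the vertices of $W$ in increasing order, each into one line at a time. A step either enlarges an existing line or opens a new one. When a line is opened, we mark it if it will be long or short; every long or short line is opened during this process. For a non-deficient vertex, the first step uses a marked line.

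By Lemma 5.2, a step that brings a line to size $s$ multiplies the weight by at most
$$Cs^{15}\le Cs\,|\ell|^{14},$$
where $|\ell|$ is the final size of that line. The factors $|\ell|^{14}$ multiply to the $14$th power of the left side of (5). At any step, the sum of $s$ over all available choices is at most $6n+2\le8n$. If the step must use a marked line, this sum is at most $8w$.

Including the factor $(C_0n^6)^t$, the sum in the lemma is at most the maximum over $t$ of
$$C^w\Big(\frac nw\cdot wn^2\cdot\frac{n^{21}}{K^{14}}\Big)^{w-t}\Big(\frac nw\cdot n^2\cdot K^{28}n^{14}\cdot n^6\Big)^{t}\,Q_{n-w}.$$
For $n\ge K^{29}$, both brackets are at most $n^{24}/K$. $\square$

**Lemma 5.5.** *For all $n\ge1$, we have $(cn^{24})^n\le Q_n\le(Cn^{24})^n$.*

*Proof.* We may assume that $n$ is large. Since $W_1(\mathcal L)=[n]$, the upper bound follows from Lemma 5.4 with $K=1$.

For the lower bound, put $m=\lceil\sqrt{6n}\rceil$. Assign triples in $[m]^3$ to the vertices in turn, so that no two triples agree in two coordinates. Each vertex has at least $m^3-3mn\ge m^3/2\ge n^{3/2}$ choices.

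The three coordinates have $3m$ fibres in all, and those of size at least $100$ form a member of $\mathfrak S_n$. By Lemma 5.2 and convexity, the product of $g$ over the sizes of all fibres is at least $(cn/m)^{45n}\ge(cn^{45/2})^n$. Discarding the small fibres loses a factor $2^{O(m)}$. Each system arises from at most $n^{O(m)}=2^{o(n)}$ assignments. Since $3/2+45/2=24$, the bound follows. $\square$

### 5.3. Inserting typical vertices

**Lemma 5.6.** *For large $n$ and $\sqrt n\le w\le n$, we have $Q_n\ge(cn^{24})^w\,Q_{n-w}$.*

*Proof.* For $w\ge n/2$ this follows from Lemma 5.5, so assume $w<n/2$.

By Lemmas 5.4 and 5.5, there is an absolute constant $K_0\ge1$ such that, for large $m$, the systems in $\mathfrak S_m$ with $|W_{K_0}|<m/2$ have total weight at least $Q_m/2$. Put $\theta=1/(12K_0)$. We show that
$$Q_{m+u}\ge(cm^{24})^u\,Q_m\qquad\text{whenever }\ \theta\sqrt m/4\le u\le\theta\sqrt m.\tag{6}$$
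The lemma follows by writing $w$ as a sum of integers in $[\theta\sqrt n/4,\ \theta\sqrt{n/2}]$ and applying (6) repeatedly.

Choose a set $Y=\{v_1'<\dots<v_u'\}\subseteq[m+u]$. There are at least $(m/u)^u\ge m^{u/2}$ choices. On the other $m$ vertices, take a system with $|W_{K_0}|<m/2$.

Each vertex outside $W_{K_0}$ lies on three lines of size $\Theta(\sqrt m)$, which together have at most $3K_0\sqrt m$ vertices. So there are at least $(m/4)^u$ sequences $v_1,\dots,v_u$ of such vertices with no two on a common line. Let $A_i,B_i,C_i$ be the lines through $v_i$. These $3u$ lines are distinct. Modify the system as follows:

- add $v_i'$ to $B_i$;
- replace $v_i$ by $v_i'$ in $C_i$;
- add the two lines $X=\{v_1,\dots,v_u\}$ and $Y$.

Now $v_i$ lies on $A_i,B_i,X$, and $v_i'$ lies on $B_i,C_i,Y$. Any two lines still share at most one vertex, so the result belongs to $\mathfrak S_{m+u}$. By Lemma 5.2, the weight has been multiplied by
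$$g(u)^2\prod_{i=1}^u\frac{g(|B_i|+1)}{g(|B_i|)}\ge(cm^{45/2})^u .$$

The operation can be reversed once the lines $X$ and $Y$ are named, because $v_i$ is the only vertex of $X$ that shares a line with $v_i'$. So each result arises at most $(m+u)^2\le2^u$ times. Since $1/2+1+45/2=24$, this proves (6). $\square$

*Proof of Proposition 5.1.* The constants in Lemmas 5.4 and 5.6 do not depend on $K$. Choose $K$ so large that these lemmas, together with (3) and (4), give
$$\#\{G\in\mathcal T_n:|W_K(\mathcal L(G))|\ge\sqrt n\}\le\sum_{w\ge\sqrt n}2^{-w}Q_n=o(|\mathcal T_n|).$$

Let $G\in\mathcal T_n$ satisfy $|W_K(\mathcal L(G))|<\sqrt n$. It has no long line, so $\omega(G)\le3K\sqrt n+301$ by Lemma 5.3. The vertices outside $W_K$ are covered by the lines that are not short. There are at most $3K^3\sqrt n$ such lines, and each contains at most two vertices of any stable set. Hence $\alpha(G)\le(6K^3+1)\sqrt n$. $\square$

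## References

[1] N. Alon, J. Balogh, B. Bollobás and R. Morris, The structure of almost all graphs in a hereditary property, *J. Combin. Theory Ser. B* 101 (2011). arXiv:0905.1942.

[2] F. Bassino, M. Bouvel, M. Drmota, V. Féray, L. Gerin, M. Maazoun and A. Pierrot, Linear-sized independent sets in random cographs and increasing subsequences in separable permutations, *Combinatorial Theory* 2 (2022).

[3] J. Böttcher, A. Taraz and A. Würfl, Perfect graphs of fixed density: counting and homogeneous sets, *Combin. Probab. Comput.* 21 (2012).

[4] P. Erdős and A. Hajnal, Ramsey-type theorems, *Discrete Appl. Math.* 25 (1989).

[5] R. J. Kang, C. McDiarmid, B. Reed and A. Scott, For most graphs $H$, most $H$-free graphs have a linear homogeneous set, *Random Structures Algorithms* 45 (2014), 343–361.

[6] M. Loebl, B. Reed, A. Scott, A. Thomason and S. Thomassé, Almost all $H$-free graphs have the Erdős–Hajnal property, in *An Irregular Mind*, Bolyai Soc. Math. Stud. 21 (2010), 405–414.

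[7] T. H. Nguyen, Erdős–Hajnal for excluding paths. arXiv:2610.24887.

[8] S. Norin and Y. Yuditsky, Typical structure of hereditary graph families. I. Apex-free families. arXiv:2007.00686.

[9] S. Norin and Y. Yuditsky, Typical structure of hereditary graph families. II. Exotic examples. arXiv:2007.00688.

[10] B. Reed, A. Scott and P. Seymour, Near-domination in graphs. arXiv:1710.06680.

[11] V. Rödl, On universality of graphs with uniformly distributed edges, *Discrete Math.* 59 (1986).
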